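\documentclass[twocolumn,amsmath,amssymb,aps]{revtex4}

\usepackage{bm}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The Tolman integral and the uniqueness of covariant energy-momentum in general relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We find every covariant energy current, depending continuously on the curvature and on the four-velocity of an observer, whose integral is the mass of each stationary bounded distribution obeying the dominant energy condition. Cooperstock and Dupre argued that this demand selects the Ricci tensor. We prove that exactly two further terms are allowed, the Gauss-Bonnet and Pontryagin scalars times the four-velocity. Tensorial form, symmetry, conservation and differentiability are not assumed. Within this class, spacetime energy is therefore unique up to a boundary term, and the energy localization hypothesis follows if the energy of the vacuum is never negative. No scalar density of the class meets the demand, either for observers at rest or for comoving observers. Uniqueness fails once a single derivative of the curvature is admitted, and the remaining freedom is characterized at every finite order.
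\end{abstract}

\maketitle

\section{Introduction}

The question of where the energy of a gravitating system resides is as old as general relativity. Einstein's pseudotensor gave conservation laws at the price of a density that depends on the coordinates. Later work secured the total energy of an isolated system and produced many quasi-local energies attached to closed surfaces \cite{Szab}, but no agreed density.

For stationary systems there has long been a simple volume formula. Tolman \cite{Tolman} found that the total mass, with the contribution from gravity, is\footnote{We follow the conventions of \cite{LL}, with signature $(+,-,-,-)$ and $G=c=1$. Spacetime indices are Latin and spatial indices are Greek.}
\begin{equation}
M=\frac{1}{4\pi}\int R_0^0\sqrt{-g}\,d^3x ,
\label{tolman}
\end{equation}
and Komar \cite{Komar} later gave the corresponding covariant surface integral. The integrand vanishes in vacuum. This agrees with Cooperstock's hypothesis \cite{Coop} that energy is present only where the matter tensor $T_{ik}$ is non-zero, and Dupre \cite{Dupre} has given independent reasons for regarding the Ricci tensor as the total energy-momentum.

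Cooperstock and Dupre \cite{CD} then asked for a covariant expression, valid for arbitrary systems, that returns (\ref{tolman}) for stationary ones. They were led to the spacetime integral of the Ricci tensor and, for a field of observers $u^i$, to the ``spacetime energy''
\begin{equation}
{}^*E=\frac{1}{4\pi}\int R_{ik}u^iu^k\sqrt{-g}\,d^4x .
\label{cd}
\end{equation}
Their central claim is that no other tensor can replace $R_{ik}$, and from it they infer the localization hypothesis. The claim rests on an inspection of sample additions, which are seen to survive in stationary fields. However, an addition need not vanish at each point of a stationary field. Only its integral must vanish, and an inspection of samples cannot decide when that happens.

The known uniqueness theorems start from a different demand, that of vanishing divergence. Lovelock \cite{Lovelock} classified the divergence-free tensors containing two derivatives of the metric, and the symmetric case has recently been extended to three derivatives \cite{NN,FNN}. The non-existence theorems of Curiel \cite{Curiel} and, for linearized fields, of Hobson, Barker and Lasenby \cite{HBL} also concern conserved tensors. The Ricci tensor is not divergence-free, so these results do not settle the matter. Closer to our problem are the Komar integrals of Lovelock gravity \cite{Kastor} and the fact that the Gauss-Bonnet and Pontryagin densities span the smooth curvature Lagrangians with trivial field equations (see Theorem B of \cite{FNN}). The latter concerns scalars that involve no observer and are tested on all metrics.

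In this paper we solve the problem posed in \cite{CD}. We allow any continuous dependence on the curvature and on the observer, and we test only on stationary matter obeying the dominant energy condition. We then determine what changes when higher derivatives are admitted.

\section{Energy currents and the Tolman demand}

An observer with four-velocity $u^i$ describes energy by a vector $J^i$, whose part along $u^i$ is the density and whose remainder is the flux. Suppose that $J^i$ is formed covariantly from $u^i$, the metric and the first two derivatives of the metric. Normal coordinates show that it is a function $J^i(K,u)$, where $K$ stands for the whole Riemann tensor. We call $J^i$ a \textit{curvature current} if this function is continuous and covariant under proper orthochronous Lorentz transformations. Examples are the Ricci current $R^i_ku^k$ and the Bel-Robinson tensor contracted three times with $u^i$. Dimensional constants are permitted.

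Through the Einstein equations, $K$ determines $T_{ik}$ linearly. Let $\cD$ be the set of $K$ obeying the dominant energy condition, $T_{ik}v^iv'^k\ge0$ for all non-zero future causal $v,v'$. It is a closed convex cone containing every vacuum curvature. It is the closure of its interior $\cD^\circ$, where the inequality is strict. Dust of positive density lies in $\cD^\circ$.

By a \textit{stationary metric} we mean a smooth $t$-independent metric on $\mathbb{R}^4$ with $g_{00}>0$ and $g_{\alpha\beta}$ negative definite. These metrics form a convex set. Each can be written as
\begin{equation}
ds^2=N^2(dt+A_\alpha dx^\alpha)^2-\gamma_{\alpha\beta}dx^\alpha dx^\beta .
\label{metric}
\end{equation}
The Killing vector is $\xi=\partial_t$ and the observers at rest have $u=\xi/N$. For them we write
\begin{equation}
J=w\,u+j^\alpha(\partial_\alpha-A_\alpha\partial_t).
\end{equation}
The integral that generalizes the one in (\ref{tolman}) is
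\begin{align}
Q&=\int NJ^0\sqrt{-g}\,d^3x\nonumber\\
&=\int\left(Nw-N^2A_\alpha j^\alpha\right)\sqrt{\gamma}\,d^3x .
\label{Q}
\end{align}
If $J^i=X^i_ku^k$ for a tensor $X^i_k$, the integrand is $X^0_0\sqrt{-g}$.

A \textit{body} is a stationary metric that equals the Schwarzschild metric of some mass $M$ outside a bounded region of space. It is \textit{physical} if its curvature lies everywhere in $\cD$. The \textit{Tolman demand} is that $Q=4\pi M$. Finally, let
\begin{align}
\cG&=R_{iklm}R^{iklm}-4R_{ik}R^{ik}+R^2,\\
\cP&=\tfrac12\varepsilon^{ikpq}R_{pqlm}R_{ik}{}^{lm}
\end{align}
be the Gauss-Bonnet and Pontryagin scalars. Our main result is the following.

\textit{A curvature current meets the Tolman demand for all physical bodies if and only if there are constants $c_G$, $c_P$ such that}
\begin{equation}
J^i=R^i_ku^k+(c_G\cG+c_P\cP)\,u^i
\label{main}
\end{equation}
\textit{for every $K$ in $\cD$ and every $u$.}

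Since (\ref{main}) is a statement about the function $J^i(K,u)$, it holds for every observer in every spacetime obeying the dominant energy condition, however dynamic.

It is easy to see that (\ref{main}) meets the demand. For a stationary metric, $R_0^0\sqrt{-g}=\partial_\alpha(\sqrt{-g}\,g^{0i}\Gamma^\alpha_{0i})$, which gives (\ref{tolman}) \cite{LL}. Next, orthonormalize the coordinate frame. In the resulting global frame, the four-forms defined by $\cG$ and $\cP$ are exterior derivatives of Chern-Simons forms \cite{CS}, which consist of terms $\omega\wedge d\omega$ and $\omega\wedge\omega\wedge\omega$ in the connection $\omega$. These forms are independent of $t$, so $\cG\sqrt{-g}$ and $\cP\sqrt{-g}$ are spatial divergences. Outside a body $\omega=O(r^{-2})$ and the forms are $O(r^{-5})$. Hence
\begin{equation}
\int\cG\sqrt{-g}\,d^3x=\int\cP\sqrt{-g}\,d^3x=0 .
\label{zero}
\end{equation}

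For the converse, we note that $M$ is read from the exterior. The demand therefore implies an \textit{interior condition}: $Q$ does not change when a physical body is altered within a compact region of space where the old and the new curvatures both lie in $\cD^\circ$. In the next two sections we prove that \textit{a covariant $J^i(K,u)$ which is continuous for $K$ in $\cD^\circ$ and obeys the interior condition has there the form}
\begin{equation}
J^i=c\,R^i_ku^k+(c_G\cG+c_P\cP)\,u^i .
\label{interior}
\end{equation}
For a curvature current, continuity extends this to $\cD$. Equations (\ref{tolman}) and (\ref{zero}), applied to one physical body of positive mass, then give $c=1$ and hence (\ref{main}).

\section{The role of the interior}

We work in an orthonormal frame with time leg $u$, so that $w(K)$ and $\mathbf{j}(K)$ are covariant under rotations. The twenty components of $K$ form three matrices,
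\begin{gather}
E_{\alpha\beta}=R_{0\alpha0\beta},\qquad
B_{\alpha\beta}=\tfrac12R_{0\alpha\mu\nu}\,\varepsilon_{\mu\nu\beta},\nonumber\\
C_{\alpha\beta}=\tfrac14\varepsilon_{\alpha\lambda\sigma}\varepsilon_{\beta\mu\nu}R_{\lambda\sigma\mu\nu}.
\end{gather}
Here $E$ and $C$ are symmetric and $B$ is trace-free. In these terms
\begin{equation}
\cG=-8\tr(EC+B^2),\quad \cP=\pm8\tr(CB-EB),
\label{GP}
\end{equation}
where the sign depends on the orientation.

A time-independent perturbation $h_{ik}$ of the Minkowski metric $\eta$ has the linearized curvature
\begin{equation}
K[h]_{iklm}=\tfrac12(h_{im,kl}+h_{kl,im}-h_{il,km}-h_{km,il}).
\end{equation}
For $h=H\psi(\mathbf{k}\cdot\mathbf{x})$ with constant $H_{ik}$, this is $\psi''$ times a tensor $K(\mathbf{k},H)$, given by
\begin{gather}
E_{\alpha\beta}=k_\alpha p_\beta,\qquad p_\beta=-\tfrac12H_{00}k_\beta,\nonumber\\
B_{\alpha\beta}=k_\alpha q_\beta,\qquad q_\beta=\tfrac12\varepsilon_{\beta\mu\nu}k_\mu H_{0\nu},\label{wave}\\
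C_{\alpha\beta}=-\tfrac12\varepsilon_{\alpha\lambda\sigma}\varepsilon_{\beta\mu\nu}k_\lambda k_\mu H_{\sigma\nu}.\nonumber
\end{gather}
Thus $\mathbf{p}$ is any vector parallel to $\mathbf{k}$, $\mathbf{q}$ is any vector orthogonal to $\mathbf{k}$, and $C$ is any symmetric matrix with $C\mathbf{k}=0$. As $\mathbf{k}$ varies, these tensors span all twenty dimensions. In particular, every $K$ equals $K[h]$ for some $h$ homogeneous quadratic in $\mathbf{x}$.

We shall use the plane-wave test familiar from the theory of null Lagrangians \cite{BCO,Murat}. Let $\Phi$ be a multilinear function of $d$ curvature tensors, and suppose that
\begin{equation}
\int\Phi(K[f_1],\dots,K[f_d])\,d^3x=0
\end{equation}
for all smooth $f_n$ of compact support. Write $K_n=K(\mathbf{k}_n,H_n)$. Then
\begin{equation}
\Phi(K_1,\dots,K_d)=0
\label{test}
\end{equation}
\textit{whenever the $\mathbf{k}_n$ are linearly dependent.} If $\sum\mathbf{k}_n=0$, this follows on taking $f_n=H_ne^{i\mathbf{k}_n\cdot\mathbf{x}}\chi(\mathbf{x}/L)$ with a cutoff $\chi\ge0$, dividing by $L^3$ and letting $L\to\infty$. Since $K_n$ is homogeneous in $\mathbf{k}_n$, it then holds for any linear relation with no zero coefficient. The remaining cases follow by continuity.

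We next need enough physical bodies. Let $K$ lie in $\cD^\circ$ and choose a quadratic $h$ with $K[h]=K$. We construct a physical body that equals $\eta+h$ near the origin, up to a constant rescaling of $t$. Such a rescaling multiplies $Q$ by a constant and does not affect the interior condition.

We begin with a hollow shell without radial pressure, of the type studied by Einstein and Florides \cite{Florides},
\begin{gather}
ds^2=e^{2\nu}dt^2-\frac{dr^2}{1-2m/r}-r^2d\Omega^2,\label{shell}\\
m'=4\pi\epsilon\rho r^2,\qquad \nu'=\frac{m}{r(r-2m)},\nonumber
\end{gather}
where $m(0)=\nu(0)=0$ and $\rho(r)\ge0$ is smooth with support in $[\tfrac12,3]$. The density is $\epsilon\rho$ and the tangential pressure is $\epsilon\rho m/[2(r-2m)]$. For small $\epsilon>0$, the curvature is in $\cD^\circ$ where $\rho>0$, and there is vacuum elsewhere.

To this metric we add $\epsilon\chi h$, where $\chi=1$ for $r\le1$ and $\chi=0$ for $r\ge2$. On the ball $r\le2$, the matter tensor becomes
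\begin{equation}
\epsilon\left(\rho\,\delta_i^0\delta_k^0+T_{ik}(K[\chi h])\right)+O(\epsilon^2).
\end{equation}
The bracket obeys the strict energy condition for $r\le1$ because $K$ does. It also does so for $1\le r\le2$ if $\rho$ is chosen large enough there. Hence for small $\epsilon$ we have a physical body, equal to $\eta+\epsilon h$ near the origin. The replacement of $g_{ik}(\mathbf{x})$ by $g_{ik}(\mathbf{x}/\sqrt\epsilon)$ is a change of scale. It preserves the energy condition and gives the required body $g$.

Now let $f$ have compact support and be so small that $K+K[f]$ stays in $\cD^\circ$. For small $\delta$, the metric $g_\delta=g+\delta^2f(\mathbf{x}/\delta)$ is an allowed alteration of $g$. At $\mathbf{x}=\delta\mathbf{y}$ it tends to $\eta$, and its curvature tends to $K+K[f](\mathbf{y})$, uniformly on the support of $f$. Dividing the change in $Q$ by $\delta^3$, we obtain in the limit
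\begin{equation}
\int\left[w(K+K[f])-w(K)\right]d^3y=0 .
\label{blow}
\end{equation}
The same equation holds for $\mathbf{j}$. Indeed, the change $A\to A+d\theta$ merely relabels $t$ and leaves $w$ and $j^\alpha$ unaltered. By (\ref{Q}) and the interior condition,
\begin{equation}
\int N^2j^\alpha\theta_{,\alpha}\sqrt\gamma\,d^3x=0
\label{slice}
\end{equation}
for small $\theta$ supported near the origin, and by linearity for $\theta$ of any size. We take $\theta=x^\alpha$ close to the origin, subtract (\ref{slice}) for $g$ from (\ref{slice}) for $g_\delta$, and pass to the limit as before.

Equation (\ref{blow}) forces $w$ to be a polynomial. Suppose first that $w$ is smooth. The terms of second order in $f$, together with (\ref{test}), show that the second derivative of $w$ vanishes in each direction $K(\mathbf{k},H)$. Thus $w$ is affine on segments in these directions. If $w$ is only continuous, its mollifications in the variable $K$ still obey (\ref{blow}) locally, for small $f$, and the conclusion passes to the limit. We now choose a basis of curvature tensors of the form $K(\mathbf{k},H)$. On any coordinate box in $\cD^\circ$, $w$ is affine in each coordinate separately and so is a polynomial. Since $\cD^\circ$ is connected, it is a single polynomial throughout. The same applies to $\mathbf{j}$.

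We use these polynomials to define $J$ for all $K$, which preserves covariance. The Euler-Lagrange expressions of the integrand in (\ref{Q}) are then analytic functions of $g_{ik}$ and its spatial derivatives up to fourth order, on a connected domain. Small alterations of our body realize an open set of these variables at the origin, and on that set the expressions vanish by the interior condition. They therefore vanish identically. By convexity, $Q$ is unchanged by \textit{any} compactly supported alteration of \textit{any} stationary metric.\footnote{Only the change in $Q$ is involved here, so the integral itself need not converge.} We call a current with this property \textit{inert}. For an inert current, (\ref{slice}) holds in general and gives
\begin{equation}
D_\alpha(N^2j^\alpha)=0,
\label{cons}
\end{equation}
where $D$ is the covariant derivative of $\gamma$.

Under $g_{ik}(\mathbf{x})\to g_{ik}(\lambda\mathbf{x})$, the part of $J$ of degree $d$ in $K$ contributes to a change in $Q$ with the factor $\lambda^{2d-3}$. Hence each homogeneous part is inert by itself.

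\section{Determination of the current}

We have seen that the three currents in (\ref{interior}) have divergences for integrands, so they are inert. It remains to show that there are no other inert polynomials. Let $J$ be inert and homogeneous of degree $d$.

For $d=0$, rotational covariance gives $\mathbf{j}=0$ and constant $w$. Since $\int\sqrt{-g}\,d^3x$ can be changed, $w=0$.

For $d=1$, covariance makes $\mathbf{j}$ a multiple of the antisymmetric part of $B$. We remove it by subtracting a multiple of the Ricci current, and are left with $w=c_1\tr E+c_2\tr C$. For $N=1$, $A=0$ we have $E=0$, while $\tr C$ is a non-zero multiple of the scalar curvature of $\gamma$. The integral of the latter can be changed, so $c_2=0$. Next, $-\tr E=R_{ik}u^iu^k$, and for the metric (\ref{metric}) \cite{LL}
\begin{equation}
NR_{ik}u^iu^k=D^\alpha D_\alpha N+\tfrac12N^3|\curl A|^2 .
\label{twist}
\end{equation}
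The integral of this changes with $A$, so $c_1=0$.

For $d\ge2$, we first expand about flat spacetime. With $g=\eta+\epsilon f$, the lowest order in (\ref{Q}) and (\ref{cons}) gives
\begin{equation}
\int w(K[f])\,d^3x=0,\qquad \partial_\alpha j^\alpha(K[f])=0 .
\label{flat}
\end{equation}
We use the same letters for the symmetric multilinear forms of $w$ and $\mathbf{j}$. The first equation shows that $w$ obeys (\ref{test}). The second, applied to exponentials, shows that $\mathbf{j}(K_1,\dots,K_d)$ is orthogonal to $\sum\mathbf{k}_n$. Rescaling the $\mathbf{k}_n$ separately, we have
\begin{equation}
\mathbf{k}_n\cdot\mathbf{j}(K_1,\dots,K_d)=0\quad\text{for each }n,
\label{orth}
\end{equation}
as in the proofs of Lovelock's theorem \cite{NN}. Three generic vectors span space, four vectors are always dependent, and the $K(\mathbf{k},H)$ span the curvatures. Hence $\mathbf{j}=0$ for $d\ge3$ and $w=0$ for $d\ge4$.

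Consider $w$ for $d=3$ and $\mathbf{j}$ for $d=2$. By (\ref{test}) and (\ref{orth}),
\begin{align}
w(K_1,K_2,K_3)&=\Psi\,\det(\mathbf{k}_1,\mathbf{k}_2,\mathbf{k}_3),\nonumber\\
\mathbf{j}(K_1,K_2)&=\Psi'\,\mathbf{k}_1\times\mathbf{k}_2 .
\end{align}
The factor $\Psi$ is a polynomial because the determinant is irreducible and takes both signs. The factor $\Psi'$ is a polynomial because the components of $\mathbf{k}_1\times\mathbf{k}_2$ have no common divisor. Counting degrees, both are linear in each $\mathbf{k}_n$ and each $H_n$. In any one argument they have the form
\begin{equation}
b^\alpha k_\alpha H_{00}+b^{\alpha\beta}k_\alpha H_{0\beta}+b^{\alpha\beta\sigma}k_\alpha H_{\beta\sigma}.
\end{equation}
This must vanish for the pure gauge amplitudes $H_{0\beta}=k_\beta$ and $H_{\beta\sigma}=k_{(\beta}v_{\sigma)}$, since these have $K(\mathbf{k},H)=0$. Thus $b^{\alpha\beta}$ is antisymmetric. Also $b^{\alpha\beta\sigma}$ is antisymmetric in its first pair of indices and symmetric in its last, so it is zero.

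It follows that $\Psi$ and $\Psi'$ are multilinear functions of the pairs $(\mathbf{p}_n,\mathbf{q}_n)$ of (\ref{wave}). By rotational invariance, $\Psi$ is a combination of triple products and $\Psi'$ of scalar products. Since $E=\mathbf{k}\otimes\mathbf{p}$ and $B=\mathbf{k}\otimes\mathbf{q}$, this means that
\begin{align}
w&=\textstyle\sum_{m=0}^3b_m\Delta_m&&(d=3),\label{cubic}\\
j_\alpha&=b\,\varepsilon_{\alpha\beta\sigma}E_{\beta\mu}B_{\sigma\mu}&&(d=2),\label{poynt}
\end{align}
where $\det(E+sB)=\sum s^m\Delta_m$.

There remains $w$ for $d=2$. Under rotations, $K$ consists of two scalars, one vector and three symmetric trace-free tensors, so it has $3+1+6=10$ quadratic invariants. Put $[F,F']=\tr F\tr F'-\tr(FF')$. A basis is
\begin{gather}
[E,E],\ \ [E,B],\ \ [B,B],\ \ \tr EC,\ \ \tr CB,\nonumber\\
(\tr E)^2,\ \ \tr E\tr C,\ \ (\tr C)^2,\ \ \tr C^2,\ \ \tr BB^T .\nonumber
\end{gather}
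By (\ref{test}), $w$ vanishes on every tensor (\ref{wave}). On these tensors the first five invariants vanish and the last five are linearly independent, so only the first five can occur. By (\ref{GP}), we can remove $\tr EC$ and $\tr CB$ by subtracting multiples of $\cG u^i$ and $\cP u^i$. This leaves
\begin{equation}
w=c_1[E,E]+c_2[E,B]+c_3[B,B]\quad(d=2).
\label{quad}
\end{equation}

To eliminate the eight coefficients in (\ref{cubic})--(\ref{quad}), we expand about a curved space. In (\ref{metric}), let $\gamma$ be arbitrary, put $N=1+\epsilon\phi$ and replace $A$ by $\epsilon A$, with $\phi$ and $A$ of compact support. The Killing identity $\xi^iR_{iklm}=\xi_{m;l;k}$ gives, to first order in $\epsilon$,
\begin{gather}
E_{\alpha\beta}=\epsilon D_\alpha X_\beta,\qquad B_{\alpha\beta}=\epsilon D_\alpha Y_\beta,\nonumber\\
X=-D\phi,\qquad Y=\tfrac12\curl A .
\end{gather}
The remaining expressions do not contain $C$. Hence the terms of order $\epsilon^d$ in (\ref{Q}) and (\ref{cons}) require
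\begin{equation}
\int w(DX,DY)\,dV=0,\quad D_\alpha j^\alpha(DX,DY)=0,
\label{curved}
\end{equation}
where $dV=\sqrt\gamma\,d^3x$. As $X$ and $Y$ can be rescaled separately, each term of (\ref{cubic}) and (\ref{quad}) must satisfy this by itself.

Let ${}^3\!R_{\alpha\beta}$ be the Ricci tensor of $\gamma$ and put $S_{\alpha\beta}=\tfrac12\,{}^3\!R\,\gamma_{\alpha\beta}-{}^3\!R_{\alpha\beta}$, which is divergence-free. In three dimensions, the Ricci identity for a vector $Z$ reads
\begin{equation}
\varepsilon^{\alpha\beta\sigma}D_\alpha D_\beta Z_\mu=S^{\sigma\rho}\varepsilon_{\mu\nu\rho}Z^\nu .
\label{ricci}
\end{equation}
On a piece of the unit sphere $S=\gamma$, and the divergence of (\ref{poynt}) is $b\,(X\cdot\curl Y-Y\cdot\curl X)=b\,X\cdot\curl Y$. The vectors $X$ and $\curl Y$ are arbitrary at a point, so $b=0$.

For compactly supported $Z$ and $Z'$, integration by parts gives
\begin{align}
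\int[DZ,DZ']\,dV&=\int{}^3\!R_{\alpha\beta}Z^\alpha Z'^\beta\,dV,\label{id2}\\
\int\det(DZ)\,dV&=\frac12\int|Z|^2S^{\alpha\beta}D_\alpha Z_\beta\,dV .\label{id3}
\end{align}
The first is Bochner's formula. For the second, we write $6\det(DZ)$ with two $\varepsilon$ symbols, move one derivative and use (\ref{ricci}). The integrand becomes
\begin{equation}
2|Z|^2S^{\alpha\beta}D_\alpha Z_\beta-S^{\alpha\beta}Z_\beta D_\alpha|Z|^2 ,
\end{equation}
and one more integration by parts gives (\ref{id3}).

We now concentrate the fields at a point where $\gamma_{\alpha\beta}=\delta_{\alpha\beta}$, using $\delta\,\phi(\mathbf{x}/\delta)$ and $\delta A(\mathbf{x}/\delta)$ with $\delta\to0$. To leading order, the right sides of (\ref{id2}) and (\ref{id3}) become Euclidean integrals with a constant matrix ${}^3\!R_{\alpha\beta}$ or $S_{\alpha\beta}$. Either matrix can be prescribed at the point, and in each case we take it to be $\operatorname{diag}(1,0,0)$.

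The three terms of (\ref{quad}) then lead to the integrals of $X_x^2$, $X_xY_x$ and $Y_x^2$. The first and last can clearly be non-zero. The second fails the plane-wave test for $\mathbf{k}=\hat{\mathbf{x}}+\hat{\mathbf{y}}$, with $X$ along $\mathbf{k}$ and $Y$ along $\hat{\mathbf{x}}-\hat{\mathbf{y}}$, so it too can be non-zero. Hence $c_1=c_2=c_3=0$.

The term $\Delta_m$ leads to the coefficient of $s^m$ in $\int|Z|^2\partial_xZ_x\,d^3x$, where $Z=X+sY$. If this coefficient always vanished, the plane-wave test with $\mathbf{k}_1+\mathbf{k}_2+\mathbf{k}_3=0$ would give
\begin{equation}
\sum_{\rm cyclic}(\mathbf{v}_1\cdot\mathbf{v}_2)\,k_{3x}v_{3x}=0
\label{sum}
\end{equation}
whenever $m$ of the amplitudes $\mathbf{v}_n$ are orthogonal to their $\mathbf{k}_n$ and the others are parallel. Take $\mathbf{k}_1=\hat{\mathbf{x}}$, $\mathbf{k}_2=\hat{\mathbf{y}}$ and $\mathbf{v}_3=\hat{\mathbf{x}}\pm\hat{\mathbf{y}}$. For $\mathbf{v}_1=\hat{\mathbf{x}}$, $\mathbf{v}_2=\hat{\mathbf{y}}$, the two signs give $m=0,1$ and the sum is $\pm1$. For $\mathbf{v}_1=\mathbf{v}_2=\hat{\mathbf{z}}$, they give $m=2,3$ and the sum is $-1$. Thus (\ref{sum}) fails in all four cases and every $b_m$ is zero.

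Only the three currents that we subtracted remain. This completes the proof of (\ref{interior}) and of (\ref{main}).

\section{Applications to spacetime energy and its localization}

Throughout this section the curvature lies in $\cD$. Consider first the question as it was put in \cite{CD}. Let $X^i_k$ be a tensor, not assumed symmetric, that depends continuously on the curvature and can replace $R^i_k$ in (\ref{tolman}). Applying (\ref{main}) to $X^i_ku^k$ gives
\begin{equation}
X^i_k=R^i_k+(c_G\cG+c_P\cP)\,\delta^i_k .
\label{tensor}
\end{equation}
Every current (\ref{main}) comes from such a tensor, so the existence of a symmetric energy-momentum tensor is a consequence of the demand. Its trace, $R+4c_G\cG+4c_P\cP$, is a Lagrangian for the Einstein equations. The link with the action that was noticed in \cite{CD} thus holds for every solution.

The spacetime energy formed from $J^iu_i$ is
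\begin{equation}
{}^*E+\frac{1}{4\pi}\int(c_G\cG+c_P\cP)\sqrt{-g}\,d^4x .
\end{equation}
The addition does not depend on the observers, and on any compact region carrying an orthonormal frame it is a boundary integral. It does change the location of the energy. Outside a spherical star of radius $r_0$ we have $\cG=48M^2/r^6$. An energy $16c_GM^2/r_0^3$ is therefore assigned to the vacuum, and by (\ref{zero}) the same amount is removed from the star. The Tolman demand alone does not imply localization.

A sign condition supplies what is missing. In vacuum $C=-E$, and $E$ and $B$ are arbitrary symmetric trace-free matrices. By (\ref{GP}), the substitution $(E,B)\to(B,-E)$ reverses both $\cG$ and $\cP$, and these two functions are linearly independent. Thus $c_G\cG+c_P\cP$ takes both signs in vacuum unless $c_G=c_P=0$. We conclude that \textit{the Ricci current is the only curvature current that meets the Tolman demand and never assigns a negative energy density to a vacuum curvature.} The vanishing of the vacuum energy is here derived from its non-negativity. In particular, the Bel-Robinson density and its square root cannot serve as the vacuum energy, however they are continued into the matter. Even without the sign condition, (\ref{main}) is parallel to $u^i$ in vacuum, so no observer finds an energy flux there.

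We turn to the choice of observers. The integrand in (\ref{cd}) contains $u^i$ twice, whereas the one in (\ref{tolman}) pairs the Killing vector with the normal to the slice. For observers at rest in a body, (\ref{twist}) gives, over a time $t$,
\begin{equation}
\frac{{}^*E}{t}=M+\frac{1}{8\pi}\int N^3|\curl A|^2\,dV .
\end{equation}
This exceeds $M$ unless the body is static. In \cite{CD}, observers comoving with the matter are recommended. These are well defined on $\cD^\circ$, where $T^i_k$ maps the future causal cone into its interior. By the Perron-Frobenius theorem, $T^i_k$ then has a unique future unit timelike eigenvector, depending continuously on $K$.

Neither this choice nor a change of integrand removes the difficulty. \textit{There is no continuous scalar $e(K,v)$ such that}
\begin{equation}
\int e(K,v)\sqrt{-g}\,d^3x=4\pi M
\label{scalar}
\end{equation}
\textit{for all physical bodies, whether the observers $v$ are at rest everywhere, or are comoving where $K$ is in $\cD^\circ$ and at rest elsewhere.}

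To see this, apply (\ref{interior}) to $J^i=e(K,v)u^i$. The Ricci current is not always parallel to $u^i$, so $c=0$ and $e=c_G\cG+c_P\cP$ on $\cD^\circ$. A vacuum curvature is the limit of curvatures obtained by adding dust with velocity $u$, and for these $v=u$. Hence the same formula holds in vacuum, and so at every point of the shell (\ref{shell}). By (\ref{zero}), the integral (\ref{scalar}) vanishes for the shell, although its mass is positive.

\section{Currents with higher derivatives}

The restriction to two derivatives of the metric cannot be relaxed. Let $I=R_{iklm}R^{iklm}$, let $\ell$ be a length, and consider
\begin{equation}
X_{ik}=R_{ik}+\ell^8I_{,i}I_{,k}.
\label{counter}
\end{equation}
In a stationary field $I_{,0}=0$, so $X^0_0=R^0_0$ at every point and the demand is met. In vacuum the energy density is $\ell^8(u^iI_{,i})^2$. It is never negative, and it is positive for an observer falling in the Schwarzschild field. Thus (\ref{counter}) refutes the assertion in \cite{CD} that additions containing derivatives are impossible. It also shows that the localization result fails at three derivatives.

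The whole freedom can still be described. Let $J^i$ now be a smooth covariant function of the metric, the observer field and any finite number of their derivatives. For observers at rest in (\ref{metric}), $w$ and $j^\alpha$ are smooth covariant functions of
\begin{equation}
\gamma_{\alpha\beta},\quad a_\alpha=D_\alpha\ln N,\quad F_{\alpha\beta}=2ND_{[\alpha}A_{\beta]}
\end{equation}
and finitely many of their derivatives. We call such functions \textit{local}. The Tolman demand involves $J$ only through these values.

\textit{The demand holds for all bodies, with no energy condition imposed, if and only if, for observers at rest in every stationary metric,}
\begin{equation}
NJ^i=R^i_k\xi^k+\left[N(U^{ik}+u^iV^k-V^iu^k)\right]_{;k}.
\label{all}
\end{equation}
\textit{Here $U^{ik}=-U^{ki}$ and $V^i$ are local and orthogonal to $u$, and the expansion of $V^\alpha$ about flat $\gamma$ and $a=F=0$ has no term linear in the undifferentiated $a^\alpha$.}

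For the proof, we subtract the Ricci current and let $w$ and $j^\alpha$ refer to the remainder. The demand is then $Q=0$, and (\ref{all}) becomes
\begin{align}
N^2j^\alpha&=D_\beta(N^2U^{\alpha\beta}),\label{allj}\\
Nw+N^2U^{\alpha\beta}D_\beta A_\alpha&=D_\alpha(NV^\alpha).\label{allw}
\end{align}
If these equations hold, the integrand in (\ref{Q}) is the divergence of $NV^\beta-N^2U^{\alpha\beta}A_\alpha$. Outside a body, $A=0$, $a$ is radial with magnitude $M/r^2+O(r^{-3})$, and the other variables are $O(r^{-3})$. Rotational covariance gives $V^\alpha=\kappa a^\alpha+O(r^{-3})$ for a constant $\kappa$. Hence $Q=4\pi\kappa M$, and the demand is equivalent to $\kappa=0$.

It remains to derive (\ref{allj}) and (\ref{allw}) from the demand. By convexity, any bounded piece of a stationary metric can be completed to a body. The current is therefore inert and obeys (\ref{cons}). We vary $N$ by $\delta N=\psi N$, holding $A$ and $\gamma$ fixed. The variation of $N^2j^\alpha$ has the form
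\begin{equation}
L^\alpha(\psi)=\sum_{n=0}^{m}L^{\alpha\beta_1\dots\beta_n}D_{\beta_1}\cdots D_{\beta_n}\psi ,
\end{equation}
where each coefficient is symmetric in the $\beta$'s and is $N^2$ times a local function. It is divergence-free for all $\psi$.

We now use Wald's inductive construction \cite{Wald}. The highest derivatives in the divergence give $L^{(\alpha\beta_1\dots\beta_m)}=0$. For $m\ge1$, it follows that the divergence on $\beta$ of
\begin{equation}
\frac{2m}{m+1}L^{[\alpha\beta]\beta_2\dots\beta_m}D_{\beta_2}\cdots D_{\beta_m}\psi
\end{equation}
has the same leading term as $L^\alpha(\psi)$. Subtracting this divergence leaves a conserved expression of lower order, and a conserved expression of order zero vanishes. Setting $\psi=1$, we obtain $L^\alpha(1)=D_\beta(N^2W^{\alpha\beta})$ with $W$ local and antisymmetric.

Under $N\to sN$, $0<s\le1$, the variables become $(\gamma,a,sF)$. Along this path $N^2j^\alpha$ tends to zero as $s\to0$, and its derivative with respect to $\ln s$ is $L^\alpha(1)$. Integration gives (\ref{allj}) with
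\begin{equation}
U^{\alpha\beta}=\int_0^1s\,W^{\alpha\beta}(\gamma,a,sF)\,ds .
\end{equation}

The left side of (\ref{allw}) is now $N$ times a local function, and it differs from the integrand in (\ref{Q}) by a divergence. Its variation
\begin{equation}
\Lambda\psi+\Lambda^\beta D_\beta\psi+\Lambda^{\beta\sigma}D_\beta D_\sigma\psi+\cdots
\end{equation}
therefore integrates to zero for all $\psi$ of compact support. Hence $\Lambda=D_\beta(\Lambda^\beta-D_\sigma\Lambda^{\beta\sigma}+\cdots)$, which has the form $D_\beta(NW^\beta)$ with $W^\beta$ local. Since $\Lambda$ is the variation for $\psi=1$, the same integration gives (\ref{allw}) with $V^\beta=\int_0^1W^\beta(\gamma,a,sF)\,ds$. This proves (\ref{all}).

The example (\ref{counter}) and the constants $c_G$, $c_P$ all introduce a length. When this is forbidden, the claim of \cite{CD} holds at every order. \textit{Let $J$ be smooth, of finite order, and zero in flat spacetime for every observer field. Suppose that its orthonormal components scale as $\lambda^{-2}$ under $g\to\lambda^2g$, $u\to u/\lambda$. If it meets the demand for physical bodies, it is the Ricci current.}

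This follows from the standard homogeneity argument for natural tensors \cite{Epstein}. In normal coordinates, the Taylor coefficients of order $n$ of $g$ and $u$ scale as $\lambda^{-n}$. Taylor's theorem with $\lambda\to\infty$ shows that $J$ is a polynomial of weight two in them. It thus consists of a term linear in $K$ and terms containing only derivatives of $u$. The latter give its value in flat spacetime and so vanish. What remains is a linear curvature current, and (\ref{main}) identifies it.

\section{Concluding comments}

Tolman's formula concerns stationary systems and gives a single number for each. It nevertheless fixes the energy current at each event of a dynamic spacetime obeying the dominant energy condition, up to two constants, provided that the current is built from the curvature and the observer. The reason is that every curvature in $\cD^\circ$ occurs inside some stationary physical body, and the interior of that body can be rearranged without changing its mass. A non-negative vacuum energy removes the two constants and leaves the Ricci tensor of Cooperstock and Dupre.

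These results do not show that gravitational waves have no energy in the global sense. Brill's vacuum waves \cite{Brill} have positive total mass, while the Ricci current vanishes on them. What follows is that no curvature current with non-negative vacuum density can give the mass of both stationary bodies and these waves. Nor have we derived the uncertainty principle suggested in \cite{CD}, which requires a quantum theory.

\end{document}
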